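\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\M}{\mathbf{M}_\Sigma}
\newcommand{\poi}{\,;\,}

\title{String Diagram Rewriting with Partial or No Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi proved that rewriting in a free symmetric monoidal category is convex double-pushout (DPO) rewriting of hypergraphs. We extend this theorem to monoidal categories in which only some wires, or none, may cross, by adding regions to hypergraphs. The extension contains their theorem as a special case, and it covers every rewriting system on every free monoidal category, including units, counits, scalars and disconnected rules. Without symmetry the global convexity condition disappears. Only the regions around the match need checking, and we determine exactly which left-hand sides need no check at all. We also locate the limit of the interpretation. Among crossing wires, planar units and planar counits, any two can be accommodated, but in general not all three.
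\end{abstract}

\section{Introduction}

To compute with a monoidal theory, one orients its equations and rewrites string diagrams modulo the structural laws. This becomes practical once the laws are absorbed into a data structure. Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi showed that hypergraphs with interfaces serve this purpose. Modulo Frobenius structure, diagram rewriting is DPO rewriting~\cite{I}. Modulo symmetric monoidal structure alone, it is DPO rewriting restricted to \emph{convex} matches and \emph{boundary} complements~\cite{II}. The latter theorem has since been adapted to commutative (co)monoids~\cite{MPZ} and to traces~\cite{GK}.

All these results assume that any two wires may cross. This fails for plain monoidal categories and for 2-categories, and Ghica and Zanasi~\cite{GZ} point out that the non-symmetric cases lack a comparable graph interpretation. Partial answers exist. Hadzihasanovic and Kessler~\cite{HK} solve the matching problem for disc-shaped patterns when all cells have nonempty source and target. Altenm\"uller and Duncan~\cite{AD} develop DPO rewriting of embedded graphs, leaving aside the relative position of connected components. The difficult cases are units, counits, floating components, and rules that split a region in two.

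\medskip
This paper asks how much symmetry the DPO interpretation needs.
\medskip

We allow a signature to have both \emph{planar} wires, which do not cross each other, and \emph{transparent} wires, which cross everything. Diagrams are interpreted as \emph{complexes}, that is, hypergraphs that also record regions. Consider three features of a signature: a transparent part, generators that sit in the plane and have no planar input, and generators that sit in the plane and have no planar output. Our main result, Theorem~\ref{thm:adequacy}, gives a sound and complete DPO interpretation of arbitrary rules whenever one of the three is absent. For wholly transparent signatures it is the adequacy theorem of~\cite{II}. When all three are present, complexes can no longer tell which diagrams rewrite (Example~\ref{ex:three}).

At the planar end the result is stronger than its symmetric counterpart. The complexes of diagrams are characterised by connectedness and a count of corners in each region (Theorem~\ref{thm:planar}), and acyclicity is a consequence. No convexity test is therefore needed. For left-linear rules, unrestricted DPO rewriting is already sound and complete, and left-linearity is the exact condition on the left-hand side (Theorem~\ref{thm:linear}). For general rules, no encoding by pushouts avoids a side condition (Proposition~\ref{prop:encoding}).

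\paragraph{\emph{Structure of the paper.}} \S\ref{sec:background} introduces the syntax and its interpretation. \S\ref{sec:char} characterises the complexes that represent diagrams, and \S\ref{sec:rewriting} proves the correspondence for rewriting. \S\ref{sec:cases} treats Frobenius semi-algebras and braided theories. Related work is discussed in \S\ref{sec:conclusions}.

\section{Background}\label{sec:background}

\subsection{Partially Symmetric Monoidal Categories}

Fix sets $P$ of \emph{planar} and $T$ of \emph{transparent} colours. A \emph{type} is a pair $(u,n)\in P^\star\times T^\star$, and $\oplus$ concatenates types componentwise. We abbreviate $(u,\epsilon)$ to $u$ and $(\epsilon,n)$ to $n$. A \emph{signature} $\Sigma$ is a set of typed generators, each declared either \emph{located} or \emph{transparent}. The source and target of a transparent generator lie in $T^\star$.

\begin{definition}
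$\M$ is the strict monoidal category whose objects are the types, freely generated by $\Sigma$ and by symmetries $\sigma_{n,m}$ for $n,m\in T^\star$, subject to the following laws.
\begin{enumerate}
\item[(M1)] Symmetries and transparent generators obey the laws of symmetric monoidal categories.
\item[(M2)] $\gamma\oplus\id_u=\id_u\oplus\gamma$ for each symmetry or transparent generator $\gamma$ and each $u\in P^\star$.
\item[(M3)] $(\id_k\oplus\alpha)\poi(\id_v\oplus\sigma_{k,m})=(\id_u\oplus\sigma_{k,n})\poi(\alpha\oplus\id_k)$ for each located $\alpha\colon(u,n)\to(v,m)$ and each $k\in T^\star$.
\end{enumerate}
We call $\Sigma$ \emph{planar} if $T=\varnothing$ and all generators are located. We call it \emph{one-sided} if all located generators have a planar output, or all have a planar input.
\end{definition}

For planar $\Sigma$, the category $\M$ is the free strict monoidal category on an arbitrary signature. If $P=\varnothing$ and no generator is located, then $\Sigma$ is one-sided and $\M$ is the free coloured PROP. Diagrams are read from top to bottom. In examples with one colour we write types as numbers.

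A \emph{layer} is an arrow $\id_x\oplus\alpha\oplus\id_y\oplus\id_k$ with $\alpha\in\Sigma$, $x,y\in P^\star$ and $k\in T^\star$. Every arrow has a \emph{layered term}: it is a composite of layers and permutations of transparent wires. A permutation of the passive wires $k$ slides through a layer. By interchange and (M1)--(M3), two successive layers can be \emph{exchanged} provided that the second uses no transparent output of the first and, if both are located, the second acts to the left or to the right of the planar outputs of the first.

\subsection{Syntactic Rewriting}

A \emph{rule} $\langle l,r\rangle$ is a pair of parallel arrows of $\M$. A \emph{context} is an expression
\[
c[-]=c_1\poi(\id_A\oplus-\oplus\id_B)\poi c_2 .
\]
For a set $\mathcal R$ of rules, $d\Rightarrow_{\mathcal R}e$ means that $d=c[l]$ and $e=c[r]$ in $\M$, for some context $c$ and some $\langle l,r\rangle\in\mathcal R$.

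\subsection{Complexes with Interfaces}

\begin{definition}[Complex]
A \emph{complex} has finite sets of \emph{regions}, \emph{planar wires}, \emph{transparent wires} and \emph{boxes}. Wires are labelled by colours and boxes by generators. Each planar wire has a left and a right region, so that regions and planar wires are the vertices and edges of a directed graph, the \emph{region graph}. A box labelled by $\alpha\colon(u,n)\to(v,m)$ has lists of transparent inputs and outputs spelling $n$ and $m$. If $\alpha$ is located, the box also has an input path and an output path in the region graph. These spell $u$ and $v$ and share their first region and their last region. A path of length zero is a single region. Morphisms preserve all this structure.
\end{definition}

Complexes form a category of finite presheaves, so colimits are computed separately on regions, wires and boxes. The \emph{planar part} of a complex is obtained by forgetting its transparent wires and boxes.

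For $A=(u,n)$ and $B=(v,m)$, the complex $\partial(A,B)$ consists of two paths spelling $u$ and $v$, glued at their first regions and at their last regions, together with transparent wires spelling $n$ and $m$. A \emph{complex with interface} is a morphism $\partial(A,B)\to X$, taken up to isomorphism under $\partial(A,B)$. The composite $X\poi Y$ is the pushout gluing the output path and transparent outputs of $X$ to the inputs of $Y$. The product $X\oplus Y$ glues the last region of the interface of $X$ to the first region of that of $Y$.

For a generator $\alpha\colon A\to B$, let $\sem\alpha$ be $\partial(A,B)$ with one box attached. An identity is sent to a single path and a list of transparent wires, serving as both input and output. A symmetry is treated likewise, with the outputs permuted. The monoidal laws and (M1)--(M3) hold up to isomorphism, so this defines $\sem d$ for each arrow $d$ of $\M$.

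\subsection{Double-Pushout Rewriting of Complexes}

A rule $\langle l,r\rangle$ of type $A\to B$ gives a span $L\leftarrow K\to R$ with $K=\partial(A,B)$, $L=\sem l$ and $R=\sem r$. Following~\cite{I,II}, a \emph{DPO step} from $J\to G$ to $J\to H$ is a commutative diagram
\begin{equation}\label{eq:dpo}
\vcenter{\xymatrix@R=14pt@C=28pt{
L\ar[d] & K\ar[l]\ar[r]\ar[d] & R\ar[d]\\
G & C\ar[l]\ar[r] & H\\
& J\ar[ul]\ar[u]\ar[ur]}}
\end{equation}
whose two squares are pushouts. The \emph{match} $L\to G$ is arbitrary. We call $C$, with its maps, the \emph{complement}. The rule is \emph{left-linear} if $K\to L$ is injective.

\section{Combinatorial Characterisation of Diagrams}\label{sec:char}

Let $X$ be a complex with interface. Regard its boxes as vertices, and add two more vertices $\top$ and $\bot$. The outputs of $\top$, called \emph{top wires}, are the inputs of the interface. The inputs of $\bot$ are the outputs of the interface. We also add two planar \emph{border wires} from $\top$ to $\bot$, one leftmost and one rightmost.

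\begin{definition}[Monogamy]
$X$ is \emph{monogamous} if every wire occurs exactly once as an output of a vertex and exactly once as an input of a vertex.
\end{definition}

For monogamous $X$, let $\Gamma(X)$ be the graph whose vertices are $\top$, $\bot$ and the located boxes, and whose edges are the planar wires, borders included. Order the ports of each vertex cyclically, with inputs from left to right followed by outputs from right to left. A \emph{corner} lies between two cyclically consecutive ports. A vertex without ports has one corner. Corners are weighted as follows.
\begin{center}
\begin{tabular}{llr}
corner & position & weight\\\hline
input gap, output gap & between neighbouring inputs, or outputs & $1$\\
lateral corner & between an input and an output & $0$\\
source tip & above a vertex with outputs but no inputs & $-1$\\
sink tip & below a vertex with inputs but no outputs & $-1$\\
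scalar & around a vertex without ports & $-2$
\end{tabular}
\end{center}
The output gaps of $\top$ are \emph{top gaps}, and the input gaps of $\bot$ are \emph{bottom gaps}.

A \emph{contour} is a boundary walk of $\Gamma(X)$. It descends along left sides of wires and ascends along right sides. At a vertex it passes through the adjacent corner and leaves along the other port of that corner. A scalar is a contour by itself. The weight $\wt$ of a contour, or of an arc of one, is the sum of the weights of its corners. An arc \emph{from} one corner \emph{to} another excludes both.

The \emph{outer} contour runs outside the border wires, through the tips of $\top$ and $\bot$, and has weight $-2$. Every other contour lies in one region of $X$. Conversely, any assignment of these contours to regions turns $\Gamma(X)$ into a complex.

Corners of weight $\pm1$ reverse the vertical direction of travel, and lateral corners preserve it. This gives a fact that we use repeatedly.
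\begin{itemize}
\item[($\dagger$)] Start on a descending side and add up weights along the contour. Any corner at which the running weight drops from an odd value is a source tip.
\end{itemize}

\begin{definition}[Flatness]
A region is \emph{flat} if exactly one of its contours, its \emph{shore}, has weight $2$, and all the others, its \emph{islands}, have weight $-2$. The complex $X$ is \emph{flat} if it is monogamous, its region graph is connected, and all its regions are flat.
\end{definition}

The weights are the angle counts used for upward planarity by Bertolazzi, Di Battista, Liotta and Mannino~\cite{BDLM}. Flatness does not assume that $\Gamma(X)$ is planar or acyclic. The only topological fact we need is Euler's inequality: a connected graph with $V$ vertices, $E$ edges, cyclically ordered ports and $F$ boundary walks has $V-E+F\le2$~\cite{GT}.

\begin{lemma}\label{lem:euler}
Over the contours $c$ of any component of $\Gamma(X)$ we have $\sum_c(\wt c-2)\ge-4$. If $X$ is flat, every contour in the component of $\top$, other than the outer one, is a shore.
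\end{lemma}
\begin{proof}
The corners of a vertex with $k$ ports have total weight $k-2$. So the sum is $2E-2V-2F\ge-4$. In the component of $\top$ the outer contour already contributes $-4$. If $X$ is flat, each other contour contributes $0$ or $-4$, and therefore $0$.
\end{proof}

\subsection{Characterisation for planar signatures}

In this subsection $\Sigma$ is planar. We build diagrams one layer at a time.

\begin{definition}
Let $X$ be flat and let $g$ be a top gap, in the region $f$.
\begin{itemize}
\item The gap $g$ is \emph{sealed} if $f$ has just one contour, whose only corners are $g$ and an input gap.
\item A box $b$ without inputs is \emph{ready at $g$} if its tip (or scalar corner) lies on an island of $f$, or lies on the shore of $f$ with the arc from $g$ to it having weight $1$.
\item An \emph{opening} of $X$ is an isomorphism $X\cong\sem\Lambda\poi X'$ with $\Lambda$ a layer and $X'$ flat. We call $X'$ the \emph{remainder}. The \emph{box of the opening} is the box of $X$ that comes from $\Lambda$.
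\end{itemize}
\end{definition}

When describing contours we write $b$ also for the source tip of a box $b$.

\begin{lemma}\label{lem:layer}
Let $\Lambda$ be a layer with box $b$, and let $X'$ be flat. Then $X=\sem\Lambda\poi X'$ is flat. If $b$ has no inputs, it is ready at the top gap $g$ where $\Lambda$ places it.
\end{lemma}
\begin{proof}
Monogamy and connectedness are clearly preserved, so we examine the regions.

Suppose $b$ has $k\ge1$ inputs. Then $X$ is $X'$ together with $b$, its input wires, and $k-1$ new regions, whose top gaps are sealed. If $b$ has outputs, the top gaps between them become output gaps of $b$, and two lateral corners are inserted in old contours. If it has none, one top gap is replaced by a gap, a sink tip and a gap. In both cases the old contours keep their weights and regions.

If $b$ is a scalar, one island is added to the region of $g$.

It remains to treat $b$ with outputs but no inputs. Let $g^-$ and $g^+$ be the top gaps of $X'$ just left and right of these outputs. Then $X$ arises by identifying the regions of $g^-$ and $g^+$ and attaching $b$. The gaps between the outputs pass from $\top$ to $b$. The only other change to the contours is one of the following, where $A$ and $B$ are arcs:
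\begin{align}
(g^-,B),\ (g^+,A)\quad&\longmapsto\quad(g,A,b,B),\label{eq:merge}\\
(g^-,B,g^+,A)\quad&\longmapsto\quad(g,A),\ (b,B).\label{eq:split}
\end{align}
The contours on the left are shores, by Lemma~\ref{lem:euler}.

In case~\eqref{eq:merge} they belong to different regions, and $\wt A=\wt B=1$. The merged region is flat with shore $(g,A,b,B)$, and $b$ is ready.

In case~\eqref{eq:split} the regions do not change, and $\wt A+\wt B=0$. Take the vertices of the component of $\top$ in $\Gamma(X')$, together with $b$. In $\Gamma(X)$ each of them is connected to $\top$ or to $b$. Over their contours, $\sum(\wt c-2)=-8$: the outer contour gives $-4$, the two new contours together give $-4$, and the others give $0$. By Lemma~\ref{lem:euler}, $\top$ and $b$ lie in different components, each with sum $-4$. Hence $(g,A)$ has weight $2$ and $(b,B)$ has weight $-2$. The region is flat and $b$ lies on an island.
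\end{proof}

\begin{lemma}\label{lem:open}
Let $X$ be flat and let $b$ be a box.
\begin{enumerate}
\item Suppose the inputs of $b$ are a nonempty list of consecutive top wires, with all gaps between them sealed. Then $X$ has an opening with box $b$, and its remainder is unique.
\item Suppose $b$ is ready at $g$. Then $X$ has an opening with box $b$ at $g$. Its remainder is unique if $b$ lies on an island, or if the region of $g$ has no islands.
\end{enumerate}
Here uniqueness is up to isomorphism.
\end{lemma}
\begin{proof}
We reverse the constructions of Lemma~\ref{lem:layer}. For (1), delete $b$, its input wires and the sealed regions between them. Nothing else is incident to those regions. The remaining contours keep their weights. The region graph stays connected, since the output path of $b$ joins the ends of the deleted path. Every remainder for $b$ is this subcomplex.

For (2), delete $b$ and attach its outputs to $\top$ at $g$. If $b$ is a scalar, this removes an island. If $b$ lies on another kind of island, it reverses~\eqref{eq:split}, giving a shore in the same region. If $b$ lies on the shore, it reverses~\eqref{eq:merge} with $\wt A=\wt B=1$. We then split the region in two, one for each new shore, and assign each of its islands to either half. The halves are joined by the output path of $b$. In all cases the result is flat. By the proof of Lemma~\ref{lem:layer} every remainder has this form, and the assignment of islands was the only choice.
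\end{proof}

\begin{theorem}\label{thm:planar}
Let $\Sigma$ be planar. Then $\sem\cdot$ is a bijection between arrows $u\to v$ of $\M$ and flat complexes with interface $\partial(u,v)$.
\end{theorem}
\begin{proof}
The complex of an identity is flat, so every $\sem d$ is flat by Lemma~\ref{lem:layer}. We show by induction on the number of boxes that a flat $X$ is the complex of exactly one arrow $D(X)$. The \emph{value} of an opening $\sem\Lambda\poi X'$ is the arrow $\Lambda\poi D(X')$, whose complex is $X$.

List the top wires as $w_0,\dots,w_{n+1}$, borders included. Let $q$ be least such that $w_q$ is the last input of its consumer. Let $p\le q$ be greatest such that $w_p$ is the first input of its consumer. Both exist because of the border wires. For $p\le s<q$, the wire $w_s$ is not a last input and $w_{s+1}$ is not a first input.

\medskip\noindent
\emph{Case 1: all gaps between $w_p$ and $w_q$ are sealed.} Then $w_p,\dots,w_q$ are exactly the inputs of one vertex $b$. If $b=\bot$, connectedness forces $X=\sem\id$, which has no boxes and represents only the identity.

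Otherwise Lemma~\ref{lem:open}(1) gives an opening, and hence an arrow with complex $X$. Take any layered term for $X$. No layer before $b$ consumes one of $w_p,\dots,w_q$. Nor does one place a box between them, as that would add a corner to a sealed region. So $b$ can be exchanged to the front. The remainder is unique, so the term equals the value of the opening.

\medskip\noindent
\emph{Case 2: the gap $g$ between $w_s$ and $w_{s+1}$ is not sealed, for some $p\le s<q$.} Let $f$ be its region. We prove three claims, which together complete the induction.

\smallskip
(a) \emph{Every arrow with complex $X$ is the value of an opening at $g$ by a box without inputs.}
In a layered term, treat $\bot$ as a final layer. Consider the first layer that consumes $w_s$ or $w_{s+1}$, or places a box between them. Until then the two wires are adjacent. If this layer consumed one of them, it would consume both, because $w_s$ is not a last input and $w_{s+1}$ is not a first input. The region between them would then have no other corners, and $g$ would be sealed. So the layer places a box without inputs between them. All earlier layers act to its left or right, so it can be exchanged to the front.

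\smallskip
(b) \emph{Each island of $f$ carries a box ready at $g$. If $f$ has no island, its shore does.}
An island is either a scalar, or has a running weight that drops from $-1$ to $-2$, giving a source tip by~($\dagger$). Suppose $f$ has no island. The corners just after and just before $g$ on the shore are input gaps, by the choice of $s$. They are distinct because $g$ is not sealed. The running weight from $g$ is $1$ after the former and $0$ before the latter. So it drops from $1$ to $0$ between them, at a source tip that is ready at $g$. In either case Lemma~\ref{lem:open}(2) provides an opening.

\smallskip
(c) \emph{All openings at $g$ by boxes without inputs have the same value.}
Their boxes are ready at $g$, by Lemma~\ref{lem:layer}. Take such an opening, with box $b$ and remainder $X'$. Say that another box $b'$ \emph{passes} it if $b'$ is ready in $X'$ at $g^-$ or $g^+$, where both mean $g$ if $b$ is a scalar. In that event $D(X')$ can begin with $b'$ at that gap, by Lemma~\ref{lem:open}(2) and induction. Exchanging the two layers shows that our opening has the same value as some opening at $g$ with box $b'$.

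Suppose $f$ has no island. Then an opening at $g$ is determined by its box. Let $b,b'$ be ready, with $b$ coming first on the shore after $g$. The arc from $b$ to $b'$ has weight $1$. By~\eqref{eq:merge}, $b'$ is ready at $g^-$ once $b$ is removed. So the two values agree.

Suppose $f$ has an island $I$. An opening at $g$ whose box lies on $I$ is determined by that box. If the box of an opening is not on $I$, then $I$ is an island of the region of $g^-$ or $g^+$ in the remainder, so every ready box on $I$ passes the opening. It remains to compare two source tips $b,b'$ on $I=(b,B,b',B')$.

The weights of $B$ and $B'$ are odd and add up to $0$. After swapping $b$ and $b'$ if necessary, $\wt B\le-1$. Suppose $\wt B=-1$, and write the shore as $(g,A)$. Removing $b$ gives the contour $(g^-,B,b',B',g^+,A)$. The arc from $g^+$ to $b'$ has weight $1+1-1=1$, so $b'$ passes. Suppose instead $\wt B\le-3$. By~($\dagger$), $B$ contains a source tip $b''$ at which the running weight drops from $-1$. The arc from $b$ to $b''$ has weight $-1$, and the arc from $b''$ to $b'$ has weight $\wt B+2$. We conclude by induction on $|\wt B|$.
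\end{proof}

In particular, a flat complex has no directed cycle of planar wires. This is why convexity plays no role for planar signatures.

\subsection{Characterisation for one-sided signatures}

Transparent wires can create cycles, so acyclicity must now be imposed. It must also reflect the fact that a box cannot be placed in a region that has not yet been opened.

\begin{definition}[Acyclicity]
For boxes of a monogamous complex over a one-sided signature, write $b\prec b'$ if one of the following holds:
\begin{itemize}
\item an output wire of $b$, planar or transparent, is an input of $b'$;
\item $b'$ has a source tip in a region containing an output gap of $b$;
\item $b$ has a sink tip in a region containing an input gap of $b'$.
\end{itemize}
The complex is \emph{acyclic} if $\prec$ has no cycles.
\end{definition}

\begin{theorem}\label{thm:onesided}
Let $\Sigma$ be one-sided. Then $\sem\cdot$ is a bijection between arrows $A\to B$ of $\M$ and flat acyclic complexes with interface $\partial(A,B)$.
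\end{theorem}
\begin{proof}
The definitions are invariant under vertical reflection, so assume that each located generator has a planar output. Then no box is a scalar or has a sink tip. On a contour other than the outer one, input gaps alternate with corners that are output gaps or source tips, if we ignore lateral corners. Its weight is therefore twice its number of output gaps. So \emph{a flat region has no islands and exactly one output gap}.

Let $d$ be given by a layered term. Then $\sem d$ is monogamous. Erasing the transparent part of $d$ and applying Theorem~\ref{thm:planar} shows that it is flat. We claim that $\prec$ follows the order of the layers. This is clear for wires. Suppose $b'$ has a source tip, and let $d_0$ be the part of the term before it. Then $b'$ is placed in a region of $\sem{d_0}$, and that region has an output gap belonging to $\top$ or to an earlier box. In $\sem d$ this is the only output gap in the region of the tip. So $\sem d$ is acyclic.

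Conversely, let $X$ be flat and acyclic. We use induction on the number of boxes. If there are none, the planar part is an identity by Theorem~\ref{thm:planar}, and the transparent wires determine a unique permutation. Otherwise choose a $\prec$-minimal box $b$. All its inputs are top wires.
\begin{itemize}
\item Suppose $b$ has planar inputs. Both neighbours of an input gap of $b$ on its contour are top gaps. They coincide, since a region has only one output gap. So that top gap is sealed, and Lemma~\ref{lem:open}(1) applies to the planar part.
\item Suppose $b$ has a source tip. By minimality, the output gap of its region is a top gap $g$. The running weight from $g$ takes only the values $0$ and $1$, so $b$ is ready at $g$. Lemma~\ref{lem:open}(2) applies, with a unique remainder.
\item If $b$ is transparent, removing it does not affect the planar part.
\end{itemize}
Fix a permutation $\pi$ that moves the transparent inputs of $b$ to the front. In each case $X\cong\sem{\pi\poi\Lambda}\poi X'$ for a layer $\Lambda$ with box $b$ and a uniquely determined flat $X'$. The map $X'\to X$ preserves $\prec$, so $X'$ is acyclic. By induction it is the complex of a unique $d'$, and $X\cong\sem{\pi\poi\Lambda\poi d'}$.

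For uniqueness, take any layered term for $X$, and let $b'$ be the box just before $b$. By minimality, $b$ uses no output of $b'$. Suppose both are located. The planar outputs of $b'$ form a nonempty block. The box $b$ is not placed inside that block, since otherwise $b'\prec b$. So the layers can be exchanged, and repeating this brings $b$ to the front. If $b$ is located, its position there is fixed by its planar inputs or by $g$. The initial permutation differs from $\pi$ only on passive wires, and the difference slides through the layer. What follows has complex $X'$, and so equals $d'$.
\end{proof}

The hypothesis that $\Sigma$ be planar or one-sided cannot be dropped.

\begin{example}\label{ex:three}
Take a planar colour $a$, a transparent colour $t$, and located generators $\eta\colon\epsilon\to(a,t)$ and $\theta\colon(a,t)\to\epsilon$. Consider the arrows $a\to a$ given by
\[
d_1=(\eta\oplus\id_a)\poi(\id_a\oplus\theta),\qquad
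d_2=(\id_a\oplus\eta)\poi(\theta\oplus\id_a).
\]
Their complexes are isomorphic. Each has one region, the input feeds $\theta$, the output comes from $\eta$, and a transparent wire runs from $\eta$ to $\theta$.

However, $d_1\ne d_2$. Equality of sequences of whiskered generators is generated by interchange and by (M1)--(M3). Here each nontrivial instance of (M1)--(M3) needs two transparent wires side by side, and $d_1$ never has two. Interchange would need the transparent input of $\theta$ to exist before $\eta$ acts. So no law changes the sequence $d_1$.

The rule $\langle d_1,\id_a\rangle$ rewrites $d_1$. It does not rewrite $d_2$, since the context would contain no generators and would thus be trivial. So for this signature no relation on complexes is both sound and complete.
\end{example}

\section{Soundness and Completeness of DPO Rewriting}\label{sec:rewriting}

From now on $\Sigma$ is planar or one-sided. If it is both, we treat it as planar. Even without symmetry, some DPO steps must be excluded.

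\begin{example}\label{ex:cylinder}
Take planar generators $\alpha,\beta,\alpha',\beta'\colon1\to1$ and $\kappa\colon2\to0$, and the rule $\langle\alpha\oplus\beta,\alpha'\oplus\beta'\rangle$. Put
\[
d=(\beta\oplus\alpha)\poi\kappa,\qquad e=(\beta'\oplus\alpha')\poi\kappa .
\]
In $\sem d$, the region to the right of $\alpha$ is also the region to the left of $\beta$, since it passes under $\kappa$. So there is a match. Deleting the boxes $\alpha$ and $\beta$ gives a complement, and a DPO step from $\sem d$ to $\sem e$. Yet $d$ has no redex. The only possible context is $-\poi\kappa$, and $(\alpha\oplus\beta)\poi\kappa\ne d$.
\end{example}

To test a complement, we fill it with a single box. Let $\square$ be a fresh generator with the type of the rule. It is located, except when $\Sigma$ is not planar and the type of the rule has no planar wires, in which case it is transparent.

With this choice $\Sigma+\square$ is planar or one-sided, just as $\Sigma$ is. To see this in the one-sided case, suppose that all located generators have a planar output. Once a planar wire is present in a layered term, one is present at every later stage. So an arrow with no planar output has no planar input and no located generator. The other case is the mirror image.

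In diagram~\eqref{eq:dpo}, let $C^\square$ be $C$ with a $\square$-box attached along $K\to C$, and with interface $J$. A transparent $\square$ is attached only to the wires. In that case $K$, $L$ and $R$ each have a single region with nothing in it, and the image of that region affects neither pushout.

\begin{definition}[Admissible step]\label{def:admissible}
The complement $C$, and the DPO step, are \emph{admissible} if
\begin{enumerate}
\item $C^\square$ is monogamous;
\item the regions in the image of $K$ are flat in $C^\square$;
\item $C^\square$ is acyclic, this being required only when $\Sigma$ is not planar.
\end{enumerate}
\end{definition}

In Example~\ref{ex:cylinder}, the contour through the input gap of $\square$ also passes through two top gaps and one bottom gap. It has weight $4$, so the step is not admissible.

\begin{lemma}\label{lem:local}
If $G$ is flat and $C$ is admissible, then $C^\square$ is flat.
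\end{lemma}
\begin{proof}
The region graph of $K$ is connected and nonempty. A component of the region graph of $C$ that missed the image of $K$ would be a component for $G$ missing the image of $L$. So the region graph of $C$ is connected. Now let $f$ be a region outside the image of $K$. The wires bordering $f$ are outside that image too. So the pushout adds no corner to $f$ and does not change the ends of those wires. Thus $f$ has the same contours in $C^\square$ as in $G$.
\end{proof}

\begin{theorem}[Adequacy]\label{thm:adequacy}
Let $\Sigma$ be planar or one-sided, and let $\mathcal R$ be any set of rules on $\M$. There is an admissible DPO step from $\sem d$ to $H$ by a rule of $\mathcal R$ if and only if $H\cong\sem e$ for some $e$ with $d\Rightarrow_{\mathcal R}e$. This $e$ is determined by $H$.
\end{theorem}
\begin{proof}
Fix a rule $\langle l,r\rangle$. For a context $c[-]=c_1\poi(\id_A\oplus-\oplus\id_B)\poi c_2$, put
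\[
C_c=\sem{c_1}\poi(\sem{\id_A}\oplus K\oplus\sem{\id_B})\poi\sem{c_2},
\]
where $K$ carries the identity interface. For any $K\to N$, the pushout $N+_KC_c$ is the same expression with $N$ in place of $K$, as both are colimits of the same diagram. Hence
\begin{equation}\label{eq:plug}
L+_KC_c\cong\sem{c[l]},\qquad R+_KC_c\cong\sem{c[r]},\qquad C_c^\square\cong\sem{c[\square]}.
\end{equation}
If $d=c[l]$ and $e=c[r]$, the first two isomorphisms give a DPO step from $\sem d$ to $\sem e$. It is admissible by the third, together with Theorem~\ref{thm:planar} or~\ref{thm:onesided} for $\Sigma+\square$.

Conversely, take an admissible step with complement $C$. By Lemma~\ref{lem:local} and the same theorems, $C^\square$ is the complex of an arrow over $\Sigma+\square$. That arrow contains $\square$ exactly once, so a layered term for it has the form $c[\square]$. Deleting the $\square$-box gives an isomorphism $C\cong C_c$ compatible with $J$ and $K$, up to the irrelevant choice of region when $\square$ is transparent. By~\eqref{eq:plug}, $\sem d\cong\sem{c[l]}$ and $H\cong\sem{c[r]}$. Since $\sem\cdot$ is injective, $d=c[l]$, and $e=c[r]$ is the only arrow with complex $H$.
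\end{proof}

\begin{remark}[The symmetric case]
Let $P=\varnothing$ and let no generator be located. Each complex in a step is then a hypergraph with one idle region, which is always flat. Condition~(1) is the monogamy required of a boundary complement in~\cite{II}. A cycle in $C$ would give one in $G$, so condition~(3) says that $C$ has no path from an output of $\square$ to an input of $\square$. Excluding paths of length zero makes $K\to C$ injective, which is the other requirement on a boundary complement, and it makes the match injective. Longer paths are exactly those that leave the image of $L$ and come back, so excluding them is convexity. Admissible steps are thus the convex steps of~\cite{II}, and Theorem~\ref{thm:adequacy} specialises to the adequacy theorem there, including its coloured version.
\end{remark}

In~\cite{II}, convexity is shown to be automatic for left-linear rules with a directed path from every input to every output. For planar signatures no paths are needed, and the criterion is exact.

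\begin{theorem}\label{thm:linear}
Let $\Sigma$ be planar.
\begin{enumerate}
\item If $\langle l,r\rangle$ is left-linear, every DPO step from $\sem d$ is admissible. So unrestricted DPO rewriting is sound and complete for left-linear systems.
\item If $K\to\sem l$ is not injective and $r$ is a fresh generator, some DPO step from $\sem l$ gives a complex that represents no diagram.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Here $G$ is $C$ with the elements of $L\setminus K$ added. No wire of $L$ is both an input and an output of its interface. So each interface input is consumed by exactly one box of $L$ and produced by none, and dually for outputs. Every wire of $C$ therefore has as many producers and consumers in $C^\square$ as in $G$, and $C^\square$ is monogamous.

Suppose $K$ has a wire. Its regions $z$ correspond to the corners of $\square$. Let $\nu\in\{1,2,3\}$ be the number of top and bottom gaps of $\Gamma(L)$ lying in $z$. These gaps are consecutive on a shore of $L$, being linked by border wires. By injectivity that shore has no other top or bottom gap. The rest of the shore is an arc $P_z$ of weight $2-\nu$. It begins and ends on the same sides of the same interface wires as the corner $z$ of $\square$. That corner is a gap, a lateral corner or a tip for $\nu=1,2,3$ respectively, so it too has weight $2-\nu$.

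Replacing each corner $z$ by $P_z$ thus turns the contours of $C^\square$ into contours of $G$, with the same weights and regions. The only other contours of $G$ in regions of $C$ are islands of $L$. Since $G$ is flat, so is each region of $C^\square$.

If $K$ has no wire, $C^\square$ and $G$ have the same contours in the regions of $C$, except for the island $\square$ and some islands of $L$. The conclusion is the same.

(2) Take $G=L$, $J=K$, and let $C$ be the image of $K$ in $L$. The left square of~\eqref{eq:dpo} is a pushout, and the result of the step is $C^\square$ with $\square=r$. If two wires of $K$ are identified, they are an input and an output. The resulting wire is produced by both $\top$ and $\square$, so monogamy fails. Otherwise two regions are identified, and the resulting region has two contours of weight $2$.
\end{proof}

One might hope to remove the side condition for all rules by choosing a better data structure. Call a pushout-preserving functor $F$ from complexes to some category an \emph{encoding}. Any interpretation that assigns objects to regions, wires and generators, and assembles diagrams from them by finite colimits, arises in this way, by left Kan extension. A rule is encoded as the span $FL\leftarrow FK\to FR$.

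\begin{proposition}\label{prop:encoding}
In every encoding, unrestricted DPO rewriting is unsound for the rule of Example~\ref{ex:cylinder}.
\end{proposition}
\begin{proof}
$F$ sends the DPO step of that example to a DPO step from $F\sem d$ to $F\sem e$, but $d$ does not rewrite to $e$.
\end{proof}

\begin{remark}[2-categories]
Regions may be labelled by the 0-cells of a 2-dimensional signature. None of the proofs for planar signatures inspects labels, and both halves of a split region keep its label. So Theorems~\ref{thm:planar}, \ref{thm:adequacy} and~\ref{thm:linear} hold for free 2-categories, that is, for rewriting in arbitrary 3-polygraphs.
\end{remark}

\section{Case Studies}\label{sec:cases}

\subsection{Frobenius semi-algebras}

Take $\mu\colon2\to1$ and $\delta\colon1\to2$, with associativity, coassociativity, and the two rules
\[
(\delta\oplus\id)\poi(\id\oplus\mu)\ \Rightarrow\ \mu\poi\delta,\qquad
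(\id\oplus\delta)\poi(\mu\oplus\id)\ \Rightarrow\ \mu\poi\delta .
\]
In each of these left-hand sides, some input has no path to some output. In the symmetric setting convexity must therefore be checked, and~\cite{II} exhibits two disjoint redexes that block each other. Over the planar signature all four rules are left-linear, so no check is needed. Blocking cannot occur either, for a general reason.

\begin{corollary}
Let $\Sigma$ be planar. Consider two steps from $\sem d$ by left-linear rules, each left-hand side containing a box. If the matches share no box, then each step can still be performed after the other, and the two orders give the same diagram.
\end{corollary}
\begin{proof}
The complements $C_1,C_2$ are subcomplexes of $\sem d$. Each wire and region of $L_2$ is incident to a box of $L_2$, and these boxes are matched inside $C_1$. So $L_2$ maps into $C_1$, and likewise $L_1$ maps into $C_2$. Hence $\sem d$ is $C_1\cap C_2$ with $L_1$ and $L_2$ glued on along $K_1$ and $K_2$. Replacing $L_1$ by $R_1$ and $L_2$ by $R_2$, in either order, gives two DPO steps with the same final result. They are admissible by Theorem~\ref{thm:linear}.
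\end{proof}

\subsection{Braided theories}

A finitely presented braided theory is also a finitely presented planar theory. One adds generators for the crossings and their inverses, with equations for invertibility and for naturality with respect to each generator. The same holds for symmetric theories. Orient each equation in both directions. By Theorem~\ref{thm:adequacy}, equality in the theory is then generated by finitely many DPO rules, with no test for acyclicity.

The price is that the laws of crossings remain explicit rules. In the braided case they cannot be absorbed into finite graphs.

\begin{proposition}
Let $F$ be an encoding into a category with finite hom-sets. If $F$ identifies terms that are equal by the braided laws, then it also identifies two distinct braids.
\end{proposition}
\begin{proof}
Let $\tau\colon2\to2$ be the crossing, and let $W$ be the image under $F$ of the path of two wires. Then $F\sem\tau$ is a cospan from $W$ to $W$ that is invertible up to isomorphism. Each functor $\mathrm{Hom}(-,Z)$ turns it into an invertible span of sets, and such a span has bijective legs. By the Yoneda lemma the legs of the cospan are isomorphisms, so the cospan is given by an automorphism of $W$. This has some finite order $k\ge1$. So $F$ identifies $\tau^k$ with the identity, although these are distinct braids.
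\end{proof}

\section{Conclusions and Related Work}\label{sec:conclusions}

The correspondence between diagram rewriting and DPO rewriting holds for all free monoidal categories and for all one-sided partially symmetric ones. Convexity is needed only for transparent wires. Example~\ref{ex:three} shows that complexes cannot handle all signatures, but it does not rule out a different representation for the remaining ones. We have also not combined planar wires with the built-in comonoids or traces of~\cite{MPZ,GK}.

The plan of characterising the image and then restricting complements is that of~\cite{II}. Planar complexes are 2-computads, a known presheaf category~\cite{CJ}. Theorem~\ref{thm:planar} is a form of Power's pasting theorem~\cite{Power} that allows empty sources and targets and does not assume acyclicity. Its injectivity half is not new in substance. Building on Joyal and Street~\cite{JS}, Delpeuch and Vicary~\cite{DV} showed that planar isotopy determines equality in a free monoidal category. Its surjectivity half is close to the characterisation of upward planar embeddings of acyclic graphs in~\cite{BDLM}. We gave a direct proof because the rewriting theorem needs the precise statement, with interfaces, with islands, and without a hypothesis of acyclicity.

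The closest precedent for Theorem~\ref{thm:linear}(1) is the two-dimensional case of~\cite{HK}, where every inclusion of a round pattern in a regular diagram is rewritable. Our theorem drops regularity and allows floating components, and Theorem~\ref{thm:adequacy} also drops roundness. The rotation systems of~\cite{AD}, developed further in~\cite{Alt}, play the same role as our graph $\Gamma(X)$. Regions add the information that~\cite{AD} leaves aside. Finally, Mimram~\cite{Mimram} studies planar rewriting by freely adjoining adjoints, and Delpeuch~\cite{Del} proves that adjoining duals to a monoidal category is full and faithful. The latter result can be seen as an algebraic counterpart of the automatic acyclicity found here.

\begin{thebibliography}{99}
\bibitem{Alt} M.~Altenm\"uller. \emph{Combinatorial Presentations of String Diagrams for Non-Symmetric Monoidal Categories}. PhD thesis, University of Strathclyde, 2026.
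\bibitem{AD} M.~Altenm\"uller and R.~Duncan. A category of surface-embedded graphs. In \emph{ACT 2022}. arXiv:2210.08914.
\bibitem{BDLM} P.~Bertolazzi, G.~Di Battista, G.~Liotta and C.~Mannino. Upward drawings of triconnected digraphs. \emph{Algorithmica}, 12:476--497, 1994.
\bibitem{I} F.~Bonchi, F.~Gadducci, A.~Kissinger, P.~Soboci\'nski and F.~Zanasi. String diagram rewrite theory I: Rewriting with Frobenius structure. \emph{Journal of the ACM}, 69(2), 2022.
\bibitem{II} F.~Bonchi, F.~Gadducci, A.~Kissinger, P.~Soboci\'nski and F.~Zanasi. String diagram rewrite theory II: Rewriting with symmetric monoidal structure. \emph{Mathematical Structures in Computer Science}, 32, 2022. arXiv:2104.14686.
\bibitem{CJ} A.~Carboni and P.~Johnstone. Connected limits, familial representability and Artin glueing. \emph{Mathematical Structures in Computer Science}, 5:441--459, 1995.
\bibitem{Del} A.~Delpeuch. Autonomization of monoidal categories. arXiv:1411.3827.
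\bibitem{DV} A.~Delpeuch and J.~Vicary. Normalization for planar string diagrams and a quadratic equivalence algorithm. \emph{Logical Methods in Computer Science}, 18(1), 2022.
\bibitem{GK} D.~R.~Ghica and G.~Kaye. Rewriting modulo traced comonoid structure. \emph{Logical Methods in Computer Science}, 22(1), 2026.
\bibitem{GZ} D.~R.~Ghica and F.~Zanasi. String diagrams for $\lambda$-calculi and functional computation. arXiv:2305.18945.
\bibitem{GT} J.~L.~Gross and T.~W.~Tucker. \emph{Topological Graph Theory}. Wiley, 1987.
\bibitem{HK} A.~Hadzihasanovic and D.~Kessler. Higher-dimensional subdiagram matching. In \emph{LICS 2023}. arXiv:2304.09216.
\bibitem{JS} A.~Joyal and R.~Street. The geometry of tensor calculus, I. \emph{Advances in Mathematics}, 88(1):55--112, 1991.
\bibitem{MPZ} A.~Milosavljevi\'c, R.~Piedeleu and F.~Zanasi. Rewriting for symmetric monoidal categories with commutative (co)monoid structure. \emph{Logical Methods in Computer Science}, 21(1), 2025.
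\bibitem{Mimram} S.~Mimram. Towards 3-dimensional rewriting theory. \emph{Logical Methods in Computer Science}, 10(2), 2014.
\bibitem{Power} A.~J.~Power. A 2-categorical pasting theorem. \emph{Journal of Algebra}, 129:439--445, 1990.
\end{thebibliography}

\end{document}
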